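# Orbit lengths and solvability: a case-free proof via double transitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balanov, Muzychuk and Wu proved that a finite group is solvable if and only if, in each nontrivial irreducible complex representation, the orbit lengths of the nonzero vectors have a common prime divisor. Their proof quotes the Sylow product criterion for solvability, which is essentially equivalent to the theorem. We give a short proof of both statements, with no case analysis and no character tables. Like the earlier proofs, ours depends on Thompson's classification of minimal simple groups, but it uses only the fact that these groups are doubly transitive.

## 1. Introduction

All groups are finite. For a nonzero complex representation $V$ of $G$, let $\alpha(V)$ be the greatest common divisor of the lengths of the $G$-orbits on $V\setminus\{0\}$. Scaling a vector does not change its stabilizer, so the unit sphere of an invariant norm gives the same number.

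**Theorem** (Balanov–Muzychuk–Wu [1, Theorem 3.8]). *A group $G$ is solvable if and only if $\alpha(V)>1$ for every nontrivial irreducible complex representation $V$ of $G$.*

A *Sylow sequence* of $G$ is a sequence $(P_1,\dots,P_k)$ in which $P_i$ is a Sylow $p_i$-subgroup of $G$. Here $p_1,\dots,p_k$ are distinct primes, in any order, that include all prime divisors of $|G|$. Trivial terms are allowed. Consider the following unique factorization property.

> **(U)** For every Sylow sequence of $G$, the multiplication map $P_1\times\dots\times P_k\to G$ is bijective.

The hypothesis on $\alpha$ easily implies (U). The substance of the theorem is that (U) implies solvability.

### Earlier proofs

In [1], this last implication is quoted from Kaplan and Levy. It rests on a criterion conjectured by Miller [7] and Hall [4] and proved by Thompson [9, Corollary 3]; see also [5]. The criterion says that every nonsolvable group contains nontrivial elements $a,b,c$ of pairwise coprime orders with $abc=1$. Thompson deduced it from his list of minimal simple groups, which requires such a triple in each group on the list. To my knowledge, the link between Sylow products and Sylow-fixed vectors goes back to Gallagher [2].

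Guralnick and Tiep [3] proved the stronger result that $a,b,c$ can be chosen of prime power order. They also start from Thompson's list. They find the triples using the character tables of $\mathrm{SL}_2(q)$, $\mathrm{Sz}(q)$ and $\mathrm{SL}_3(3)$, with four separate cases for $\mathrm{SL}_2(q)$.

### What is new

We bypass coprime triples and do no computation in any particular group. Instead we prove two elementary facts about an arbitrary group with (U).

* Every doubly transitive action has prime power degree (Lemma 2).
* An $r'$-subgroup normalized by a Sylow $r$-subgroup lies in a normal $r'$-subgroup (Lemma 3).

Here $r$ is a prime, and an $r'$-group is a group of order prime to $r$. Together, the two facts exclude every nonabelian simple doubly transitive group with solvable point stabilizer. I have not found this argument in the literature.

### What is quoted

Besides basic results such as the theorems of Sylow and Maschke, we use two theorems. A *minimal simple group* is a nonabelian simple group all of whose proper subgroups are solvable.

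> **(B)** (Burnside's $p^aq^b$ theorem.) The order of a nonsolvable group has at least three distinct prime divisors.
>
> **(T)** Every minimal simple group acts doubly transitively on some set with at least two points.

By Thompson [9, Corollary 1], a minimal simple group is $\mathrm{PSL}_2(q)$ or $\mathrm{Sz}(q)$ for certain $q$, or is $\mathrm{PSL}_3(3)$. Their natural actions, on the projective line, the Suzuki ovoid [8] and the projective plane respectively, are doubly transitive. This gives (T).

Statement (T) is deep, and I do not have a proof of the theorem that avoids Thompson's classification. All earlier proofs known to me depend on that classification too. The simplification claimed here is in the passage from the classification to the theorem, and that passage is proved in full below.

## 2. From orbit lengths to Sylow products

The two short arguments in this section are essentially those of [1]. For a subgroup $H\le G$, write $\underline H=\sum_{h\in H}h$ in the group algebra.

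**If $G$ is solvable, then $\alpha(V)>1$ for every nontrivial irreducible $V$.**

Replace $G$ by its image in $\mathrm{GL}(V)$. As a nontrivial solvable group, $G$ has a nontrivial normal $p$-subgroup $N$ for some prime $p$. The fixed space $V^N$ is a proper $G$-submodule, so it is zero. Hence every $N$-orbit on $V\setminus\{0\}$ has length divisible by $p$, and therefore so does every $G$-orbit. ∎

**If $\alpha(V)>1$ for every nontrivial irreducible $V$, then $G$ has (U).**

Let $(P_1,\dots,P_k)$ be a Sylow sequence, and let $V$ be nontrivial and irreducible. Some $p_i$ divides $\alpha(V)$. Then $V^{P_i}=0$, since a vector fixed by $P_i$ has orbit length prime to $p_i$. Both $\underline{P_i}$ and $\underline G$ map $V$ into $V^{P_i}$. So both sides of

$$\underline{P_1}\,\underline{P_2}\cdots\underline{P_k}=\underline G \tag{1}$$

act on $V$ as zero. On the trivial module, both sides act as $|G|$. They therefore agree on the regular module, so (1) holds in $\mathbb C[G]$. Comparing coefficients gives (U). ∎

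## 3. Three consequences of (U)

**Lemma 1.** *Property (U) passes to subgroups and quotients.*

*Proof.* The map in (U) is between sets of equal size, so either injectivity or surjectivity suffices. Insert trivial terms where necessary. A Sylow sequence of a subgroup is then contained termwise in a Sylow sequence of $G$, and inherits injectivity. A Sylow sequence of a quotient is the image of a Sylow sequence of $G$, and inherits surjectivity. ∎

**Lemma 2.** *If $G$ has (U) and acts doubly transitively on $n\ge2$ points, then $n$ is a prime power.*

*Proof.* Suppose that distinct primes $p_1,p_2$ divide $n$. Let $p_3,\dots,p_k$ be the other prime divisors of $|G|$, and let $H$ be the stabilizer of a point $\omega$. For each $i$, choose a Sylow $p_i$-subgroup $H_i$ of $H$ and a Sylow $p_i$-subgroup $P_i\ge H_i$ of $G$. Since $p_1$ and $p_2$ divide $|G:H|$, there are elements $x\in P_1\setminus H$ and $y\in P_2\setminus H$.

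By double transitivity, some $h\in H$ sends $y\omega$ to $x^{-1}\omega$. Replace $H_2,P_2,y$ by $hH_2h^{-1},\,hP_2h^{-1},\,hyh^{-1}$. Now $y\omega=x^{-1}\omega$, so $xy\in H$. By Lemma 1,

$$x\cdot y\cdot1\cdots1=h_1h_2\cdots h_k\qquad\text{with }h_i\in H_i\le P_i .$$

Uniqueness of factorization in $G$ gives $x=h_1\in H$, a contradiction. ∎

**Lemma 3.** *Suppose that $G$ has (U), and that a Sylow $r$-subgroup $R$ normalizes an $r'$-subgroup $N$. Then $N$ lies in a normal $r'$-subgroup of $G$.*

*Proof.* We construct a $G$-module whose kernel is the required subgroup. Work in the finite ring $A=\mathbb F_r[G]$. Choose a Sylow sequence $(R,P_2,\dots,P_k)$, and put

$$t=|G:R|^{-1}\,\underline{P_2}\cdots\underline{P_k},\qquad s=|G:R|^{-1}\,\underline G\neq0 .$$

For $g\in G$, property (U) for the sequence $(g^{-1}Rg,P_2,\dots,P_k)$ gives

$$\underline R\,g\,t=g\cdot\underline{g^{-1}Rg}\cdot t=gs=s .$$

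Also $st=s$, because the coefficients of $t$ sum to $1$. Since $A$ is finite, some positive power $f$ of $t$ is idempotent, and

$$\underline R\,g\,f=s\qquad\text{for all }g\in G. \tag{2}$$

Let $G$ act on $M=Af$ by left multiplication, with kernel $K\trianglelefteq G$.

*Every $R$-fixed vector $u\in M$ is a multiple of $s$.* The coefficients of $u$ are constant on each coset $Rg$, so $u=\underline R\,a$ for some $a\in A$. By (2), $u=uf=\underline R\,af\in\mathbb F_r s$.

*The kernel $K$ contains $N$.* Put $W=\{u\in M:\underline N\,u=0\}$. This subspace is $R$-invariant, because $R$ normalizes $N$. Since $\underline N\,s=|N|s\ne0$, it contains no nonzero $R$-fixed vector. An $r$-group acting linearly on a nonzero finite $\mathbb F_r$-space always fixes a nonzero vector, so $W=0$. For $x\in N$ and $u\in M$ we have $xu-u\in W$. Hence $N\le K$.

*The kernel $K$ is an $r'$-group.* Let $X$ be a set of representatives for the left cosets of $R\cap K$ in $R$. By (2),

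$$0\ne s=\underline R\,f=|R\cap K|\sum_{x\in X}xf .$$

So $r$ does not divide $|R\cap K|$. As $K$ is normal, $R\cap K$ is a Sylow $r$-subgroup of $K$. Thus $r$ does not divide $|K|$. ∎

## 4. End of the proof

By Section 2, it remains to show that **every group with (U) is solvable**.

Let $G$ be a counterexample of least order. By Lemma 1, its proper subgroups and proper quotients are solvable, so $G$ is a minimal simple group. By (T), it has a doubly transitive action. By Lemma 2, the point stabilizer $H$ has index $p^a>1$ for some prime $p$.

The subgroup $H$ is solvable, and it is nontrivial because $G$ is not a $p$-group. So $H$ has a nontrivial normal $q$-subgroup $N$ for some prime $q$, possibly equal to $p$.

By (B), some prime $r\notin\{p,q\}$ divides $|G|$. Since $r\nmid|G:H|$, the subgroup $H$ contains a Sylow $r$-subgroup of $G$, and this Sylow subgroup normalizes $N$. By Lemma 3, $N$ lies in a normal $r'$-subgroup $K$ of $G$. Then $K\neq1$ because $N\neq1$, and $K\ne G$ because $r$ divides $|G|$. This contradicts the simplicity of $G$ and proves the theorem. ∎

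## 5. Remarks

1. The proof works over any field whose characteristic does not divide $|G|$, so it also covers [1, Remark 3.9]. Maschke's theorem still gives (1). This identity shows that the multiplication map is surjective, and hence bijective.

2. Lemma 2 is a counterpart, for Sylow products, of the observation on augmentation modules in [1, Lemma 4.4]. That lemma is not used here.

3. The module $M$ in Lemma 3 is projective, maps onto the trivial module, and has a one-dimensional space of $R$-fixed vectors. It is therefore the projective cover of the trivial module, and it has dimension $|R|$. Malle and Weigel [6] showed that a group is solvable exactly when this cover has the smallest possible dimension $|R|$ for every prime. Their result gives another route to the theorem, but it uses the full classification of finite simple groups.

## References

[1] Z. Balanov, M. Muzychuk and H.-P. Wu, *On some applications of group representation theory to algebraic problems related to the congruence principle for equivariant maps*, arXiv preprint, June 2017.

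[2] P. X. Gallagher, *Group characters and Sylow subgroups*, J. London Math. Soc. 39 (1964).

[3] R. M. Guralnick and P. H. Tiep, *Lifting in Frattini covers and a characterization of finite solvable groups*, arXiv:1112.4559.

[4] P. Hall, *A characteristic property of soluble groups*, J. London Math. Soc. 12 (1937).

[5] G. Kaplan and D. Levy, *Solvability of finite groups via conditions on products of 2-elements and odd $p$-elements*, Bull. Aust. Math. Soc. 82 (2010).

[6] G. Malle and T. Weigel, *Finite groups with minimal 1-PIM*, Manuscripta Math. 126 (2008).

[7] G. A. Miller, *The product of two or more groups*, Trans. Amer. Math. Soc. 12 (1911).

[8] M. Suzuki, *On a class of doubly transitive groups*, Ann. of Math. 75 (1962).

[9] J. G. Thompson, *Nonsolvable finite groups all of whose local subgroups are solvable*, Bull. Amer. Math. Soc. 74 (1968), 383–437; Parts II–VI, Pacific J. Math. (1970–1974).
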